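\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ass}{Assumption}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\T{\mathbb T}
\def\D{\mathcal D}
\def\W{\mathcal W}
\def\shs{\mathcal S}
\def\shp{\mathcal P}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\title{Forward Feynman-Kac type representation and particle approximation for fully nonlinear parabolic Partial Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Brownian particles with Feynman-Kac weights solve fully nonlinear uniformly parabolic PDEs, including Bellman and Isaacs equations with controlled diffusion. The weights are driven by a kernel estimate of the solution and of its first two derivatives. With $N$ particles and bandwidth $\eps\to0$, the system converges to the viscosity solution as soon as $N\eps^{d+4}/\log N\to\infty$. The nonlinearity need not be convex, differentiable or small, and the solution need not be classical. The kernel is an average over sufficiently many dyadic bandwidths. With the Gaussian kernel, the regularized equation can converge to a wrong limit. The main tool is a maximum principle for a class of non-monotone operators.
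\end{abstract}

\noindent{\bf Key words and phrases:} Fully nonlinear PDEs; Bellman and Isaacs equations; Nonlinear Feynman-Kac equation; Particle systems; Viscosity solutions; Non-monotone schemes.

\medskip\noindent{\bf 2020 AMS-classification:} 60H30; 65C35; 35K55; 35D40; 49L25.

\section{Introduction}

The subject of this paper is the forward probabilistic representation of fully nonlinear PDEs, written in the nonconservative form
\begin{equation}\label{PDE}
\left\{\begin{array}{l}
\partial_tu=\Delta u+u\,\Lambda(t,x,u,\nabla u,\nabla^2u),\qquad (t,x)\in\,]0,T]\times\R^d,\\
u(0,\cdot)=u_0 .
\end{array}\right.
\end{equation}
Here $\Lambda$ is bounded and nondecreasing in the Hessian variable. The main examples come from stochastic control and games in which the volatility is controlled. Time reversal, a change of unknown and a truncation bring uniformly parabolic Bellman and Isaacs equations to this form, see Proposition \ref{P:Isaacs}.

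When $u_0$ is a probability density, we associate with \eqref{PDE} the {\bf Feynman-Kac equation}
\begin{equation}\label{FK}
\left\{\begin{array}{l}
Y_t=Y_0+\sqrt2\,W_t,\qquad Y_0\sim u_0,\\[2pt]
\displaystyle\int_{\R^d}\varphi(x)u(t,x)dx=\E\Big[\varphi(Y_t)\exp\Big\{\int_0^t\Lambda\big(s,Y_s,Ju(s,Y_s)\big)ds\Big\}\Big],\quad\varphi\in C_b(\R^d),
\end{array}\right.
\end{equation}
where $W$ is a Brownian motion and $Ju:=(u,\nabla u,\nabla^2u)$. Given independent copies $\xi^1,\dots,\xi^N$ of $Y$ and a mollifier $K_\eps$, the corresponding particle system is
\begin{equation}\label{PS}
u^{\eps,N}(t,x)=\frac1N\sum_{i=1}^NV^i_t\,K_\eps(x-\xi^i_t),\qquad
V^i_t=\exp\Big\{\int_0^t\Lambda\big(s,\xi^i_s,Ju^{\eps,N}(s,\xi^i_s)\big)ds\Big\}.
\end{equation}

This method is due to Le Cavil, Oudjane and Russo \cite{LOR1,LOR2,LOR3}; see \cite{IOR} for a survey. It extends to nonconservative PDEs the moderately interacting diffusions of \cite{Oel,JM}, for which \cite{BM} contains recent quantitative results. The semilinear case $\Lambda(t,x,u,\nabla u)$ is treated in \cite{LOR3}, with a statistical error of order $(N\eps^{d+4})^{-1/2}\exp(C\eps^{-d-1})$. That paper names HJB equations and second order nonlinearities as the goal of the approach, and the introduction of \cite{LOR2} suggests letting $\Lambda$ depend on $\nabla^2u$. To our knowledge, no convergence theorem was available in that case. Other probabilistic approaches to fully nonlinear PDEs use second order backward SDEs \cite{CSTV}, backward schemes \cite{FTW,GZZ} or branching processes \cite{NPP}.

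The obstacle is already present when $N=\infty$. The mild formulation used in \cite{LOR3} does not give a contraction once $\Lambda$ depends on second derivatives. The usual substitute is the theorem of Barles and Souganidis \cite{BS}, which requires a monotone scheme. But for a matrix $a\ge0$, the kernel $\tr(a\nabla^2K_\eps)$ is a smooth function with integral zero, so the mollified equation does not preserve order. In the literature, monotonicity is obtained by restricting the nonlinearity \cite{FTW,GZZ}, by rewriting it on a wide stencil \cite{KT}, or approximately, by filtering against a monotone scheme \cite{FO}. Non-monotone methods have been analyzed under the Cordes condition \cite{SS} or with an added stabilization \cite{FL}. In \eqref{PS}, by contrast, an estimated Hessian is simply inserted into the nonlinearity.

We prove that the method works, and that the choice of the kernel is decisive. Fix a smooth probability density $\kappa$ with compact support in the open unit ball and $\kappa(0)>0$. Our kernel is
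\begin{equation}\label{K}
K=\frac1n\sum_{k=1}^n\kappa_{2^{-k}},\qquad\text{where } f_h:=h^{-d}f(\cdot/h).
\end{equation}
The integer $n$ is fixed. It must exceed a threshold that depends only on $d$, $\kappa$ and the ellipticity ratio of the equation. The results are the following.
\begin{enumerate}
\item Equation \eqref{FK} has a unique solution, which is the viscosity solution $u$ of \eqref{PDE} (Theorems \ref{T:equiv} and \ref{T:wp}).
\item With the kernel \eqref{K}, $u^{\eps,N}$ and $\nabla u^{\eps,N}$ converge to $u$ and $\nabla u$ whenever $\eps\to0$ and $N\eps^{d+4}/\log N\to\infty$. The rate is algebraic if $u$ has H\"older second derivatives (Theorem \ref{T:part}). The condition on $N$ is the usual one for estimating a Hessian uniformly from an i.i.d.\ sample, see \cite{Sil} for $d=1$.
\item With the Gaussian kernel and $d=3$, there is an admissible $\Lambda$ for which solutions of the mollified equation, with initial data tending to $1$, converge to $e^t$, whereas $u\equiv1$ (Theorem \ref{T:Gauss}).
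\end{enumerate}

Item 2 rests on Theorem \ref{T:max}, a maximum principle for $\partial_t-\Delta-\tr(a(t,x)\nabla^2K_\eps*\cdot\,)$ that uses no regularity of $a$. Each bandwidth in \eqref{K} carries only a fraction $1/n$ of the non-monotone part. Seen from a given scale, the finer bandwidths act like a local parabolic operator, and the Krylov-Safonov theory of that operator absorbs this fraction. The delicate point is that the $n$ successive losses must not accumulate. The compactness argument across scales follows the pattern of \cite{AL,Caf}, and testing on cylinders of a fixed small size is an idea of \cite{CS}. In item 3 we build a nonlinearity from a function whose Hessians have indefinite differences, a device borrowed from \cite{NV}.

The threshold for $n$ comes from compactness and is not explicit. We do not treat degenerate equations or time discretization. As for any kernel method, the required $N$ grows exponentially with $d$.

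\section{Preliminaries}

\subsection{Notations}

We set $\D=[0,T]\times\R^d$, $\Box=\partial_t-\Delta$ and $\langle x\rangle=\sqrt{1+|x|^2}$. The heat kernel $G_t$ is the density of $\sqrt2W_t$. Convolutions act on the space variable. Points of $\R^{1+d}$ are written $z=(t,x)$, and ${\rm d}(z,z')=|t-t'|^{1/2}+|x-x'|$. We use the backward cylinders $Q_r=\,]-r^2,0]\times B_r$ and $Q_r(z)=z+Q_r$, where $B_r$ is the open ball. The letter $C$ stands for constants independent of $\eps$ and $N$.

$\mathbb S^d$ is the space of symmetric matrices. For $X\in\mathbb S^d$, $X^\pm$ are its positive and negative parts and $|X|=\tr X^++\tr X^-$. Given $A>0$, we put
\[
P^+(X)=A\tr X^+,\qquad P^-(X)=-A\tr X^-=-P^+(-X).
\]
$P^+$ is subadditive, $P^-$ is superadditive, and $P^+(X)-P^-(X)=A|X|$.

For $\beta\in\,]0,1[$, $C_b^{1+\beta}$ and $C_b^{2+\beta}$ are the parabolic H\"older spaces, in which a time derivative counts as two space derivatives. $\W$ is the set of bounded continuous functions on $\D$ whose derivatives $\partial_tv,\nabla v,\nabla^2v$ belong to $L^q_{\rm loc}(]0,T]\times\R^d)$ for all $q<\infty$. For $v$ bounded and continuous on $\D$, the theory of the heat equation gives
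\begin{equation}\label{heat}
\|v(0,\cdot)\|_{W^{2,\infty}}+\|\Box v\|_\infty\le B\quad\Longrightarrow\quad v\in\W\ \text{ and }\ \|v\|_{C_b^{1+\beta}(\D)}\le C_\beta B\ \text{ for all }\beta<1 .
\end{equation}

\subsection{Strong and viscosity solutions}

Let $\Lambda(z,y,p,X)$ be a Borel function on $\D\times\R\times\R^d\times\mathbb S^d$, equal to $0$ for $y\le0$. We set $H=y\Lambda$, so that \eqref{PDE} reads $\Box u=H(\cdot,Ju)$.

\begin{ass}\label{A1}
There are positive constants $M,A,L_H$ such that the following holds.
\begin{enumerate}
\item $|\Lambda|\le M$.
\item $0\le H(z,y,p,X+X')-H(z,y,p,X)\le A\tr X'$ whenever $X'\ge0$.
\item $|H(z,y,p,X)-H(z',y',p',X)|\le L_H\big(|y-y'|+|p-p'|+{\rm d}(z,z')(1+|y|+|p|+|X|)\big)$.
\item $u_0\in W^{2,\infty}(\R^d)$ and $u_0\ge0$.
\end{enumerate}
\end{ass}

\begin{ass}\label{A2}
$u_0$ is a probability density with a finite first moment.
\end{ass}

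The constant $A$ may be arbitrarily large. Item 2 of Assumption \ref{A1} implies
\begin{equation}\label{ell}
P^-(X')\le H(z,y,p,X+X')-H(z,y,p,X)\le P^+(X'),\qquad X'\in\mathbb S^d .
\end{equation}

\begin{defi}
A {\bf strong solution} of \eqref{PDE} is a function $u\in\W$ such that $u(0,\cdot)=u_0$ and $\Box u=H(\cdot,Ju)$ a.e. {\bf Viscosity solutions} are understood as in \cite{CIL}. Those of \eqref{PDE} are required to be bounded and continuous on $\D$.
\end{defi}

\begin{prop}\label{P:comp}
Let Assumption \ref{A1} hold.
\begin{enumerate}
\item If $v,v'\in\W$ satisfy $\Box v\le H(\cdot,Jv)$ and $\Box v'\ge H(\cdot,Jv')$ a.e., and $v\le v'$ at $t=0$, then $v\le v'$.
\item Strong and viscosity solutions of \eqref{PDE} coincide.
\end{enumerate}
\end{prop}
This is classical; the argument is recalled in Section \ref{S:class}.

\section{Feynman-Kac type representation}

\begin{thm}\label{T:equiv}
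Under Assumptions \ref{A1} and \ref{A2}, a function $u\in\W$ satisfies \eqref{FK} for all $t\in[0,T]$ if and only if it is a strong solution of \eqref{PDE}.
\end{thm}
\begin{proof}
We argue as in \cite[Theorem 3.5]{LOR3}. The function $\ell=\Lambda(\cdot,Ju)$ is bounded. By \cite[Proposition 3.3]{LOR3}, the right-hand side of \eqref{FK} defines measures $\mu_t$ that satisfy
\[
\mu_t=G_t*u_0+\int_0^tG_{t-s}*(\ell_s\mu_s)\,ds .
\]
They have densities bounded by $e^{MT}\|u_0\|_\infty$. By Gronwall's lemma this linear equation has only one bounded solution. Finally, $u$ solves it if and only if $\Box u=\ell u$ and $u(0,\cdot)=u_0$.
\end{proof}

\begin{thm}\label{T:wp}
Under Assumption \ref{A1}, \eqref{PDE} has a unique strong solution $u$. If Assumption \ref{A2} also holds, $u$ is the unique solution of \eqref{FK} in $\W$.
\end{thm}

Uniqueness follows from Proposition \ref{P:comp}, and the last assertion from Theorem \ref{T:equiv}. Existence will be obtained in Section \ref{S:conv}, which does not use the rest of the present section.

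We now turn to a general uniformly parabolic equation
\begin{equation}\label{F}
\partial_tw=F(t,x,Jw),\qquad w(0,\cdot)=w_0\in C_b^2(\R^d).
\end{equation}
A change of time scale allows us to take the lower ellipticity constant equal to $1$.

\begin{ass}\label{A3}
$F(\cdot,0,0,0)$ is bounded, and $F-\tr X$ satisfies items 2 and 3 of Assumption \ref{A1} in place of $H$. The comparison principle holds for bounded semicontinuous viscosity sub- and supersolutions of \eqref{F}.
\end{ass}

This covers the Bellman and Isaacs operators
\[
F=\sup_\alpha\inf_{\alpha'}\big\{\tr(a^{\alpha\alpha'}X)+b^{\alpha\alpha'}\cdot p+c^{\alpha\alpha'}y+f^{\alpha\alpha'}\big\},\qquad I\le a^{\alpha\alpha'}\le(1+A)I,
\]
whose coefficients are bounded and Lipschitz in $(t,x)$, uniformly in the controls; see \cite{CIL}.

\begin{prop}\label{P:Isaacs}
Let Assumption \ref{A3} hold. There are a constant $c$, a positive multiple $\Theta$ of $e^{-\langle x\rangle}$ and functions $\Lambda_M$, $M\ge1$, with the following properties.
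\begin{enumerate}
\item $\Lambda_M$ and $u_0=\Theta(c+w_0)$ satisfy Assumptions \ref{A1} and \ref{A2}, with the same $A$ for all $M$.
\item If $u_M$ is the corresponding solution of \eqref{FK}, then $u_M/\Theta-c$ converges locally uniformly, as $M\to\infty$, to the bounded viscosity solution $w$ of \eqref{F}.
\item If $w\in C_b^{1,2}(\D)$, then $u_M/\Theta-c=w$ for all large $M$.
\end{enumerate}
\end{prop}
\begin{proof}
For $\lambda$ large, $w^\pm=w_0\pm(e^{\lambda t}-1)$ are a classical super- and subsolution of \eqref{F}. Take $c=1+\max_\pm\|w^\pm\|_\infty$ and normalize $\Theta$ so that $u_0$ has mass one. Define $H_\infty$ by the identity
\[
H_\infty(\cdot,Jv)=\Theta\,F\big(\cdot,J(v/\Theta-c)\big)-\Delta v\qquad\text{for smooth }v .
\]
The derivatives of $\log\Theta$ of orders one to three are bounded, so $H_\infty$ satisfies items 2 and 3 of Assumption \ref{A1}. So does
\begin{equation}\label{trunc}
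H_M=\max\{-My^+,\min\{H_\infty,My^+\}\},
\end{equation}
with the same $A$. We set $\Lambda_M=H_M/y$ for $y>0$.

The functions $u^\pm=\Theta(c+w^\pm)\ge\Theta$ satisfy $|H_\infty(\cdot,Ju^\pm)|\le C\Theta$. For large $M$ the truncation does not act on them, and Proposition \ref{P:comp} gives $u^-\le u_M\le u^+$. On each compact subset of $\{y>0\}$ we have $H_M=H_\infty$ for large $M$. Hence the upper and lower half-relaxed limits of $u_M/\Theta-c$ are a bounded viscosity sub- and supersolution of \eqref{F}, both equal to $w_0$ at $t=0$. By comparison they coincide, which proves item 2. If $w\in C_b^{1,2}$, the truncation does not act on $\Theta(c+w)$ either, and item 3 follows from uniqueness.
\end{proof}

\section{Convergence of the regularized Feynman-Kac equation}

Letting formally $N\to\infty$ in \eqref{PS} leads to the integro-PDE
\begin{equation}\label{Reg}
\Box\gamma^\eps=\gamma^\eps\,\Lambda(\cdot,Ju^\eps),\qquad u^\eps=K_\eps*\gamma^\eps,\qquad\gamma^\eps(0,\cdot)=u_0^\eps .
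\end{equation}
We call the initial data {\bf admissible} if the $u_0^\eps$ are nonnegative, bounded in $W^{2,\infty}$, and converge uniformly to $u_0$. Throughout, $\eps\le1/4$.

\begin{thm}\label{T:reg}
There is $n_0=n_0(d,A,\kappa)$ with the following property. Let Assumption \ref{A1} hold, let $K$ be given by \eqref{K} with $n\ge n_0$, and let the initial data be admissible. Then \eqref{Reg} has solutions in $\W$. For any choice of them, $u^\eps\to u$ and $\nabla u^\eps\to\nabla u$ locally uniformly on $\D$ as $\eps\to0$.
\end{thm}

Compactness of $(u^\eps)$ follows from \eqref{heat}. The difficulty is to identify the limit, since this gives no strong convergence of the Hessians. We first establish the maximum principle that makes the identification possible.

\subsection{A maximum principle without monotonicity}

For a local parabolic operator, a strict supersolution cannot attain its minimum at the top of a cylinder. The next theorem states that this remains true for our nonlocal operators, up to an error that vanishes with $\eps$.

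\begin{thm}\label{T:max}
There are $n_0$ and $C$, depending only on $d,A,\kappa$, such that the following holds for the kernel \eqref{K} with $n\ge n_0$. Let $R\ge2\eps$ and $0<a\le b\le2a$. Let $h\in C^{1,2}(Q_R)$ be bounded, with $h\ge0=h(0)$ and
\[
a+P^-(\nabla^2K_\eps*h)\le\Box h\le b+P^+(\nabla^2K_\eps*h)\quad\text{in }Q_{3R/4}.
\]
Then $b\le C\eps R^{-3}\sup_{Q_R}h$.
\end{thm}

The proof is an induction on the number of scales. It requires a family of kernels that is stable under zooming.

A {\bf profile} is a finitely supported sequence $\omega=(\omega_k)_{k\ge2}$ of nonnegative numbers with $|\omega|:=\sum_k\omega_k\le1$. Its kernel $K^\omega=\sum_k\omega_k\kappa_{2^{-k}}$ is supported in $B_{1/4}$. Its shifts are the profiles $S^l\omega=(\omega_{k+l})_{k\ge2}$. For $a\le b$, let $\shs(\omega;a,b)$ be the set of bounded $v\in C^{1,2}(Q_1)$ such that
\begin{equation}\label{class}
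a+P^-(\nabla^2K^\omega*v)\le\Box v\le b+P^+(\nabla^2K^\omega*v)
\end{equation}
in $Q_{3/4}$. We write $v^{z,r}(t,x)=r^{-2}v(z+(r^2t,rx))$. Suppose that a bounded $v\in C^{1,2}(Q_1)$ satisfies \eqref{class} in $Q_r(z)\subset Q_{3/4}$, with $r=2^{-l}$. Treating the $l$ widest terms of $K^\omega$ as a source term, we find
\begin{equation}\label{zoom}
v^{z,r}\in\shs(S^l\omega;a-e,b+e),\qquad e=C_l\,(\omega_2+\dots+\omega_{l+1})\sup|v| .
\end{equation}
Here $C_l$ depends only on $l,d,A,\kappa$, and the supremum is taken over $Q_r(z)+(\{0\}\times B_{1/4})$.

The local counterpart of $\shs$ is defined by the Pucci operators
\[
\mathcal M^-(X)=\tfrac12\tr X^+-(A+2)\tr X^-,\qquad\mathcal M^+(X)=-\mathcal M^-(-X).
\]
Let $\shp(a,b)$ be the set of bounded continuous $v$ on $Q_{3/4}$ that satisfy $\partial_tv-\mathcal M^-(\nabla^2v)\ge a$ and $\partial_tv-\mathcal M^+(\nabla^2v)\le b$ in the viscosity sense in the interior. By Lemma \ref{L:Pucci} there are a dyadic number $\rho=2^{-m}\le1/4$ and $L\ge1$, depending only on $d$ and $A$, such that every $v\in\shp(-2f,2f)$ satisfies
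\begin{equation}\label{local}
\osc_{Q_\rho}v\le\frac14\Big(\osc_{Q_{3/4}}v+Lf\Big),\qquad\text{and}\qquad
\sup_{Q_\rho}v\le\frac{\rho^3}2\Big(\sup_{Q_{3/4}}v+Lf\Big)\ \text{ if }v\ge0=v(0).
\end{equation}
We fix these constants and set $\sigma=1/(2A+2)$.

\begin{defi}
A profile $\omega$ is {\bf good} if it has the following three properties.
\begin{enumerate}
\item[(G1)] If $v\in\shs(\omega;-f,f)$, then $\osc_{Q_\rho}v\le\frac12(\osc_{Q_1}v+Lf)$.
\item[(G2)] If $v\in\shs(\omega;-f,f)$ and $v\ge0=v(0)$, then $\sup_{Q_\rho}v\le\rho^3(\sup_{Q_1}v+Lf)$.
\item[(G3)] If $v\in\shs(\omega;a,b)$ and $0=v(0)\le v\le Lb$, then $a\le\sigma|\omega|(b-a)$.
\end{enumerate}
\end{defi}

Property (G3) is trivial when $a\le0$. It measures the failure of the maximum principle, and it is essential that this failure is proportional to the mass $|\omega|$.

The role of (G2) is to provide the upper bound required in (G3). Let $h\ge0=h(z)$ on $Q_r(z)$, and suppose that for $i=0,\dots,I-1$ the function $h^{z,r\rho^i}$ belongs to $\shs(\omega^{(i)};-b,b)$ for some good profile $\omega^{(i)}$. By (G2), the numbers $m_i=\sup_{Q_1}h^{z,r\rho^i}$ satisfy $m_{i+1}\le\rho(m_i+Lb)$. Therefore
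\begin{equation}\label{iter}
m_I\le\rho^Im_0+Lb/3 .
\end{equation}

\begin{lem}\label{L:good}
There is $\delta_0=\delta_0(d,A,\kappa)>0$ such that every profile with $\max_k\omega_k\le\delta_0$ is good.
\end{lem}

\begin{proof}
The zero profile is good. Indeed, (G1) and (G2) follow from \eqref{local}, and in (G3) we have $a\le\Box v(0)\le0$.

Suppose that the lemma is false. For each $j$, take a profile bounded by $1/j$ that is not good, and replace it by the last of its shifts that is not good. We obtain profiles $\omega^j$ such that
\[
\max_k\omega^j_k\to0,\qquad\omega^j\text{ is not good},\qquad S^l\omega^j\text{ is good for every }l\ge1 .
\]
Along a subsequence, $\theta_j:=|\omega^j|$ converges to some $\theta$, and all the $\omega^j$ violate the same property. For fixed $l$ and uniformly bounded functions, the error $e$ in \eqref{zoom} tends to $0$ as $j\to\infty$.

In Steps 1 and 2, $v_j\in\shs(\omega^j;a_j,b_j)$ is any uniformly bounded sequence with $a_j\to a$ and $b_j\to b$.

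\medskip\noindent{\bf Step 1. Compactness.}
Let $E$ be a compact subset of $Q_{3/4}$; it may meet $\{t=0\}$. Choose a dyadic $r$ such that $Q_r(z)\subset Q_{3/4}$ for all $z\in E$, and set
\[
o_i=\limsup_{j\to\infty}\ \sup_{z\in E}\ \osc_{Q_{r\rho^i}(z)}v_j .
\]
By \eqref{zoom} and property (G1) of the shifted profiles,
\[
o_{i+1}\le\tfrac12\big(o_i+Lr^2\rho^{2i}(|a|+|b|)\big).
\]
Thus $o_i\to0$. By the Arzel\`a-Ascoli theorem, a subsequence of $(v_j)$ converges to a continuous function $v$, uniformly on compact subsets of $Q_{3/4}$.

\medskip\noindent{\bf Step 2. The limit satisfies local inequalities.} We claim that
\begin{equation}\label{limit}
v\in\shp\big(a-\sigma\theta(b-a),\ b+\sigma\theta(b-a)\big).
\end{equation}
Since $-v_j\in\shs(\omega^j;-b_j,-a_j)$, it is enough to prove the supersolution inequality. Let $\phi$ be smooth on $\R^{1+d}$, and let $v-\phi$ have a strict local minimum at an interior point $z_0$. Put
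\[
X=\nabla^2\phi(z_0),\qquad a'=a-\Box\phi(z_0)+\theta P^-(X),\qquad b'=b-\Box\phi(z_0)+\theta P^+(X).
\]
We first show that
\begin{equation}\label{ab}
a'\le\sigma\theta(b'-a').
\end{equation}
As $a'\le b'$, we may assume $a'>0$. Fix $\eta\in\,]0,a'/2[$. There are points $z_j\to z_0$ at which $v_j-\phi$ is minimal over a fixed neighborhood of $z_0$. Set $h_j=v_j-\phi-(v_j-\phi)(z_j)$.

The mass of $\omega^j$ escapes to small scales, so $\nabla^2K^{\omega^j}*\phi\to\theta\nabla^2\phi$ locally uniformly. We use the superadditivity of $P^-$ and the subadditivity of $P^+$. For a small dyadic $r$ and all large $j$, the function $h_j$ is then nonnegative in $Q_r(z_j)$ and satisfies \eqref{class} there, with profile $\omega^j$ and constants $a'-\eta$, $b'+\eta$. Choose $I$ such that
\[
\rho^Ir^{-2}\sup_j\|h_j\|_\infty\le Lb'/2 .
\]
By \eqref{zoom}, for large $j$ and all $i\le I$, we have $h_j^{z_j,r\rho^i}\in\shs(S^l\omega^j;a'-2\eta,b'+2\eta)$, where $2^{-l}=r\rho^i$. These profiles are good. Hence \eqref{iter} gives $h_j^{z_j,r\rho^I}\le L(b'+2\eta)$ on $Q_1$, and (G3) gives
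\[
a'-2\eta\le\sigma\theta_j(b'-a'+4\eta).
\]
Letting $j\to\infty$ and then $\eta\to0$ proves \eqref{ab}.

Now $b'-a'=b-a+\theta A|X|$ and $\sigma A\le1/2$. So \eqref{ab} implies
\[
\partial_t\phi(z_0)\ge\tr X+\theta P^-(X)-\tfrac12|X|+a-\sigma\theta(b-a)\ge\mathcal M^-(X)+a-\sigma\theta(b-a).
\]
This proves \eqref{limit}.

\medskip\noindent{\bf Step 3. The violated property is neither (G1) nor (G2).}
Suppose that $v_j\in\shs(\omega^j;-f_j,f_j)$ violates one of them. We normalize so that $v_j(0)=0$ and $\osc_{Q_1}v_j+Lf_j=1$, and we may assume $f_j\to f$. By Steps 1 and 2, and since $\sigma\le1/2$, a subsequence converges to some $v\in\shp(-2f,2f)$ with $\osc_{Q_{3/4}}v+Lf\le1$. In the case of (G1) we get $\osc_{Q_\rho}v\ge1/2$. In the case of (G2) we get $v\ge0=v(0)$ and $\sup_{Q_\rho}v\ge\rho^3$. Both contradict \eqref{local}.

\medskip\noindent{\bf Step 4. The violated property is not (G3).}
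Otherwise, after normalization, there are $v_j\in\shs(\omega^j;a_j,1)$ with $0=v_j(0)\le v_j\le L$ and
\begin{equation}\label{viol}
1\ge a_j>\sigma\theta_j(1-a_j).
\end{equation}
Along a subsequence, $a_j$ and $v_j$ converge. By \eqref{limit} and \eqref{viol}, the limit $v$ is a nonnegative supersolution of $\partial_tv-\mathcal M^-(\nabla^2v)=0$ with $v(0)=0$. The strong maximum principle gives $v\equiv0$. Hence $s_j:=\sup_{Q_{1/2}}v_j\to0$.

We apply \eqref{zoom} with $z=0$ and $l=2$. With $q_j=\omega^j_2+\omega^j_3$ and $e_j=C_2q_js_j$,
\[
v_j^{0,1/4}\in\shs(S^2\omega^j;a_j-e_j,1+e_j),\qquad0\le v_j^{0,1/4}\le16s_j .
\]
The profile $S^2\omega^j$ is good and has mass $\theta_j-q_j$. For large $j$, (G3) gives
$a_j-e_j\le\sigma(\theta_j-q_j)(1-a_j+2e_j)$, and therefore
\[
a_j\le\sigma\theta_j(1-a_j)-q_j\big[\sigma(1-a_j)-2C_2s_j\big].
\]
This first shows that $a_j\le\frac12(1-a_j)+o(1)$, so that $a_j\le1/2$ for large $j$. The bracket is then positive for large $j$, which contradicts \eqref{viol}.
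\end{proof}

\begin{proof}[Proof of Theorem \ref{T:max}]
Take $n_0\ge1/\delta_0$. Choose $I\ge0$ such that $r=2\eps\rho^{-I}\in\,]\rho R,R]$. For $i\le I$ we have $r\rho^i=2^l\eps$ with $l\ge1$. Then $h^{0,r\rho^i}\in\shs(\omega;a,b)$, where $\omega_k=1/n$ for $l<k\le l+n$ and $\omega_k=0$ otherwise. These profiles are good by Lemma \ref{L:good}.

Since $b\le2a$, we have $a>\sigma(b-a)$. So (G3) forces $\sup_{Q_1}h^{0,r\rho^I}>Lb$. By \eqref{iter},
\[
\tfrac23Lb\le\rho^Ir^{-2}\sup_{Q_R}h=2\eps r^{-3}\sup_{Q_R}h\le2\rho^{-3}\eps R^{-3}\sup_{Q_R}h .\qedhere
\]
\end{proof}

\subsection{Approximate solutions and proof of Theorem \ref{T:reg}}\label{S:conv}

In this subsection Assumption \ref{A1} holds, $n\ge n_0$, and a constant $B$ is fixed. The following notion will also serve for the particle system.

\begin{defi}
A bounded continuous function $v$ on $\D$, of class $C^{1,2}$ for $t>0$, is an {\bf $(\eps,e)$-solution} if
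\[
\|v(0,\cdot)\|_{W^{2,\infty}}+\|\Box v\|_\infty\le B,\qquad\|\Box v-H(\cdot,J(K_\eps*v))\|_\infty\le e .
\]
\end{defi}

\begin{lem}\label{L:touch}
Let $v$ be an $(\eps,e)$-solution, $\beta\in\,]0,1[$, and $z_0=(t_0,x_0)\in\D$ with $t_0\ge\eps$. Let $\phi$ have $C_b^{2+\beta}$ norm at most $B'$ on $[t_0-\eps,t_0]\times B_1(x_0)$. If the maximum of $v-\phi$ over $Q_{\sqrt\eps}(z_0)$ is attained at $z_0$, then
\[
c:=\Box\phi(z_0)-H\big(z_0,v(z_0),\nabla\phi(z_0),\nabla^2\phi(z_0)\big)\le C(e+\eps^{\beta/2}).
\]
At a minimum, $c\ge-C(e+\eps^{\beta/2})$. The constant depends on $v$ and $\phi$ only through $B$ and $B'$.
\end{lem}
\begin{proof}
We treat the maximum; the other case is symmetric. Let $R=\sqrt\eps\ge2\eps$ and $h=\phi-v-(\phi-v)(z_0)$. Then $h\ge0$ in $Q_R(z_0)$ and $\nabla h(z_0)=0$. By \eqref{heat}, in $Q_R(z_0)$ we have $h\le CR^{1+\beta}$ and
\[
J(K_\eps*v)=\big(v(z_0),\ \nabla\phi(z_0),\ \nabla^2\phi(z_0)-\nabla^2K_\eps*h\big)+O(R^\beta).
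\]
We remove the term $\nabla^2K_\eps*h$ from $H$ by means of \eqref{ell}, and then use item 3 of Assumption \ref{A1} on the remaining bounded arguments. With $e'=e+CR^\beta$, this gives
\[
c-e'+P^-(\nabla^2K_\eps*h)\le\Box h\le c+e'+P^+(\nabla^2K_\eps*h)\quad\text{in }Q_{3R/4}(z_0).
\]
If $c\le3e'$ we are done. Otherwise Theorem \ref{T:max} applies with $a=c-e'$ and $b=c+e'$. It yields $c\le C\eps R^{\beta-2}=CR^\beta$.
\end{proof}

\begin{prop}\label{P:stab}
\begin{enumerate}
\item Let $v_j$ be $(\eps_j,e_j)$-solutions, with $\eps_j,e_j\to0$ and $v_j(0,\cdot)\to u_0$ uniformly. Then \eqref{PDE} has a strong solution $u$, and $(v_j,\nabla v_j)\to(u,\nabla u)$ locally uniformly on $\D$.
\item If \eqref{PDE} has a solution $u\in C_b^{2+\beta}(\D)$, then every $(\eps,e)$-solution $v$ satisfies
\[
\|v-u\|_\infty\le C\big(e+\eps^{\beta/2}+\|v(0,\cdot)-u_0\|_\infty\big).
\]
\end{enumerate}
\end{prop}
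\begin{proof}
1. By \eqref{heat}, every subsequence has a further subsequence that converges locally uniformly, together with its gradients, to some $v\in\W$ with $v(0,\cdot)=u_0$. Let $\phi$ be smooth, and let $v-\phi$ have a strict local extremum at an interior point $z_0$. Then $v_j-\phi$ has extrema of the same kind, over a fixed neighborhood, at points $z_j\to z_0$. Passing to the limit in Lemma \ref{L:touch} shows that $v$ is a viscosity solution. By Proposition \ref{P:comp} it is the unique strong solution, so the whole sequence converges.

2. Let $\eta=C_1(e+\eps^{\beta/2}+\|v(0,\cdot)-u_0\|_\infty)$ and $\zeta>0$. Set $\chi=e^{\lambda t}(\eta+\zeta\langle x\rangle)$ and $\phi=u+\chi$. Since $|\nabla\chi|+|\nabla^2\chi|\le C\chi$, we can fix $\lambda$, independently of $\eta$ and $\zeta$, such that
\[
\Box\phi-H(\cdot,J\phi)\ge\chi\ge\eta .
\]
Suppose that the compact set $\{v\ge\phi\}$ is not empty, and let $z_0$ be one of its points with the smallest time. As $\Box(v-u)$ is bounded, we have $t_0>\eps$ if $C_1$ is large. Moreover $\chi(z_0)=(v-u)(z_0)\le C$. So Lemma \ref{L:touch} applies with a constant $B'$ independent of $\eta$ and $\zeta$. It gives $\eta\le C(e+\eps^{\beta/2})$, which is false for $C_1$ large. Hence $v<\phi$, and we let $\zeta\to0$. The lower bound is proved in the same way.
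\end{proof}

\begin{proof}[Proof of Theorem \ref{T:reg} and of existence in Theorem \ref{T:wp}]
If $u_0^\eps\equiv0$, the only solution of \eqref{Reg} is $0$. Otherwise, for $\|\ell\|_\infty\le M$, let $\gamma^\ell\in\W$ solve $\Box\gamma^\ell=\ell\gamma^\ell$ with initial value $u_0^\eps$. It is positive for $t>0$ and bounded by $e^{MT}\|u_0^\eps\|_\infty$. By \eqref{heat} and uniqueness for the linear equation, weak-$*$ convergence of $\ell$ implies locally uniform convergence of $\gamma^\ell$. So $\ell\mapsto\Lambda(\cdot,J(K_\eps*\gamma^\ell))$ is a continuous map of the weak-$*$ compact ball $\{\|\ell\|_\infty\le M\}$ into itself. The Schauder-Tychonoff theorem provides a solution of \eqref{Reg}.

By \eqref{heat}, all solutions $\gamma^\eps$ are bounded in $C_b^{1+\beta}$, uniformly in $\eps$. For $t>0$ the right-hand side of \eqref{Reg} is locally H\"older continuous, so $\gamma^\eps$ is $C^{1,2}$ there. Finally
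\[
|\Box\gamma^\eps-H(\cdot,Ju^\eps)|\le M|\gamma^\eps-u^\eps|\le C\eps .
\]
Thus $\gamma^\eps$ is an $(\eps,C\eps)$-solution, and Proposition \ref{P:stab} applies. The $C_b^{1+\beta}$ bound transfers the convergence from $\gamma^\eps$ to $u^\eps$.
\end{proof}

\subsection{Failure of the Gaussian kernel}

\begin{thm}\label{T:Gauss}
Let $d=3$. Let $K$ be the standard Gaussian density, or any probability density close enough to it in $L^1$. There is a function $\Lambda(y,p,X)$, satisfying Assumption \ref{A1} with $u_0\equiv1$, such that the following holds. The solution of \eqref{PDE} is $u\equiv1$. Along a sequence $\eps\to0$, \eqref{Reg} has solutions with admissible initial data for which $u^\eps(t,x)\to e^t$ uniformly on $\D$.
\end{thm}

In particular, Theorem \ref{T:reg} is false in general for $n=1$.

\begin{proof}
Let $\T=(\R/2\pi\mathbb Z)^3$ and $\iota(X)=\min\{\lambda_{\max}(X),\lambda_{\max}(-X)\}$. Lemma \ref{L:saddle} provides $\Psi\in C^\infty(\T)$, a ball $U\subset\T$ and $c>0$ with the following properties. First, $|\nabla\Psi|\ge2c$ on $U$. Second, every field $X:\T\to\mathbb S^3$ close enough to $\nabla^2\Psi$ in $C^1$ satisfies
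\begin{equation}\label{saddle}
\iota(X(x))\ge c,\qquad\iota(X(x)-X(x'))\ge c|x-x'|,\qquad x\in U,\ x'\in\T .
\end{equation}

\noindent{\bf Step 1. A potential supported in $U$.}
Let $K$ first be Gaussian. We claim that the functions $K*(-\Delta)^{-1}g$, with $g\in C_0^\infty(U)$ of mean zero, are dense in $C^3(\T)$ modulo constants. Indeed, let a distribution $D$ of mean zero annihilate them. Then $K*(-\Delta)^{-1}D$ is real analytic and constant on $U$, hence constant on $\T$. Since $\hat K$ does not vanish, $D=0$.

We can therefore choose $g\in C_0^\infty(U)$ of mean $1$ such that, with $\psi=(-\Delta)^{-1}(g-1)$, the function $K*\psi$ is as close to $\Psi$ as we wish in $C^3$ modulo constants. Then $|\nabla K*\psi|\ge c$ on $U$, and \eqref{saddle} holds for all fields $C^1$-close to $\nabla^2K*\psi$. With the same $g$, these properties persist when $K$ is slightly perturbed in $L^1$.

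\medskip\noindent{\bf Step 2. Oscillating solutions.}
Let $\eps^2c_\eps$ be the principal eigenvalue of $\Delta+\eps^2g$ on $\T$, and let $\Gamma_\eps>0$ be its eigenfunction of mean one. Perturbation of the simple eigenvalue $0$ gives $c_\eps=1+O(\eps^2)$ and $\Gamma_\eps=1+\eps^2\psi+O(\eps^4)$ in every $C^k$. The function
\[
\gamma^\eps(t,x)=e^{c_\eps t}\,\Gamma_\eps(x/\eps)
\]
solves $\Box\gamma^\eps=g(x/\eps)\gamma^\eps$. Its initial data are admissible, and $u^\eps=K_\eps*\gamma^\eps\to e^t$ uniformly. Moreover $Ju^\eps=u^\eps\cdot(1,p_\eps,X_\eps)(x/\eps)$, where, in $C^1(\T)$,
\[
p_\eps=\eps\nabla K*\psi+O(\eps^3),\qquad X_\eps=\nabla^2K*\psi+O(\eps^2).
\]
It remains to find a single admissible $\Lambda$ such that $\Lambda(Ju^\eps)=g(x/\eps)$ and $\Lambda(1,0,0)=0$.

\medskip\noindent{\bf Step 3. The nonlinearity.}
Let $\eps$ range over $\{2^{-k}:k\ge k_0\}$, with $k_0$ large. Let $\Sigma$ consist of $(0,0,0)$ and of all the triples $(p_\eps,X_\eps,g)(x)$, $x\in\T$. We claim that any two elements of $\Sigma$ satisfy
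\begin{equation}\label{ext}
|g-g'|\le C\big(|p-p'|+\iota(X-X')^+\big).
\end{equation}
This is trivial if $g=g'=0$. By symmetry we may thus assume that the first triple comes from some $(\eps,x)$ with $x\in U$. If the second triple is $(0,0,0)$, or has the same $\eps$, then \eqref{ext} follows from \eqref{saddle}. Suppose it comes from $(\eps',x')$ with $\eps'\ne\eps$, and let $\bar\eps=\max(\eps,\eps')$. Then
\[
\iota(X-X')\ge c|x-x'|-C\bar\eps^2 .
\]
So either $\iota(X-X')\ge\frac c2|x-x'|$, or $|x-x'|\le C\bar\eps^2$. In the second case
$|p-p'|\ge c\bar\eps/2-C\bar\eps^3\ge|x-x'|$ for $k_0$ large. As $g$ is Lipschitz, \eqref{ext} follows.

Let $\Sigma'$ be the set of quadruples $(y,p,X,h)$ with $y>0$ and $(p,X,h)/y\in\Sigma$. Since $\Sigma$ is bounded, \eqref{ext} gives a constant $A$ such that any two of them satisfy
\[
h-h'\le\mathcal N(y-y',p-p',X-X'),\qquad\mathcal N(y,p,X):=A\big(|y|+|p|+\lambda_{\max}(X)^+\big).
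\]
The function $\mathcal N$ is subadditive and nondecreasing in $X$. Hence
\[
H_\infty(y,p,X)=\inf_{(y',p',X',h')\in\Sigma'}\big\{h'+\mathcal N(y-y',p-p',X-X')\big\}
\]
is finite, satisfies items 2 and 3 of Assumption \ref{A1}, and takes the value $h$ on $\Sigma'$. We truncate it as in \eqref{trunc} with $M=\|g\|_\infty$, which does not change these values. The resulting $\Lambda$ has the required properties.
\end{proof}

\section{Particle system algorithm}

We come back to \eqref{PS}. Given the paths $\xi^i$, the weights solve a system of ordinary differential equations. This system is locally Lipschitz on $]0,\infty[^N$, because $u^{\eps,N}(t,\xi^i_t)\ge V^i_tK_\eps(0)/N>0$. It therefore has a unique solution, which is adapted and satisfies $e^{-MT}\le V^i_t\le e^{MT}$.

\subsection{Convergence of the particle system}

\begin{thm}\label{T:part}
Let Assumptions \ref{A1} and \ref{A2} hold, and let $K$ be given by \eqref{K} with $n\ge n_0(d,A,\kappa)$. Let $\eps=\eps(N)\to0$ in such a way that
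\begin{equation}\label{scal}
e_N:=\sqrt{\frac{\log N}{N\eps^{d+4}}}\longrightarrow0 .
\end{equation}
\begin{enumerate}
\item For every compact set $E\subset\D$,
\[
\sup_E\big(|u^{\eps,N}-u|+|\nabla u^{\eps,N}-\nabla u|\big)\longrightarrow0\quad\text{in probability}.
\]
Moreover $\E\|u^{\eps,N}(t,\cdot)-u(t,\cdot)\|_1\to0$ for every $t\in[0,T]$.
\item If $u\in C_b^{2+\beta}(\D)$, then, with probability tending to one,
\[
\|u^{\eps,N}-u\|_\infty\le C\big(\eps^{\beta/2}+\eps^{4/d}+e_N\big).
\]
\end{enumerate}
\end{thm}

We do not compare the particles with a solution of \eqref{Reg}. Instead we subtract the noise, as in the semigroup approach of \cite{FLO}, and smooth at a scale $\tau\ll\eps$. What remains is an approximate solution in the sense of Section \ref{S:conv}.

Set $\tau=\eps^{1+4/d}$, so that $N\tau^d=N\eps^{d+4}$. We write $\Lambda^N=\Lambda(\cdot,Ju^{\eps,N})$ and
\[
\mu^N_t=\frac1N\sum_i\delta_{\xi^i_t},\qquad\gamma^N_t=\frac1N\sum_iV^i_t\delta_{\xi^i_t},
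\]
\[
\bar v_t=G_t*u_0+\int_0^tG_{t-s}*(\Lambda^N_s\gamma^N_s)\,ds,\qquad Z_t=\gamma^N_t-\bar v_t .
\]

\begin{lem}\label{L:noise}
There are a constant $C$ and events $\Omega_N$ with $\P(\Omega_N)\to1$ on which, uniformly on $\D$,
\begin{enumerate}
\item $\mu^N_t(B_\tau(x))\le C\tau^d$;
\item $|\nabla^jK_\eps*\bar v|\le C$ for $j=0,1$, and $|\nabla^jK_\eps*\bar v|\le C/\eps$ for $j=2,3$;
\item $|\kappa_\tau*Z|+|J(K_\eps*Z)|\le Ce_N$.
\end{enumerate}
\end{lem}
The proof is given in Section \ref{S:noise}.

\begin{proof}[Proof of Theorem \ref{T:part}]
We work on $\Omega_N$ and put $v=\kappa_\tau*\bar v$. This is a $C^{1,2}$ function with
\[
v(0,\cdot)=\kappa_\tau*u_0,\qquad\Box v=\kappa_\tau*(\Lambda^N\gamma^N).
\]
By item 1 of Lemma \ref{L:noise}, $\|\Box v\|_\infty\le C$. So \eqref{heat} applies with a deterministic constant $B$.

Let $e=e_N+\eps+\tau/\eps$. Fix $t$ and let $|x'-x|\le\tau$. We have $u^{\eps,N}=K_\eps*\bar v+K_\eps*Z$ and $K_\eps*v=\kappa_\tau*(K_\eps*\bar v)$. Items 2 and 3 of the lemma give
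\begin{equation}\label{close}
|Ju^{\eps,N}(t,x')-J(K_\eps*v)(t,x)|\le Ce,\qquad|J(K_\eps*v)|\le C/\eps .
\end{equation}
By Assumption \ref{A1}, it follows that
\begin{equation}\label{close2}
\big|(\Lambda^Nu^{\eps,N})(t,x')-H\big(t,x,J(K_\eps*v)(t,x)\big)\big|\le Ce .
\end{equation}
Next, $\kappa_\tau*\gamma^N=v+\kappa_\tau*Z$ and $|K_\eps*v-v|\le C\eps$. Together with \eqref{close}, this gives
\[
|u^{\eps,N}(t,x')-\kappa_\tau*\gamma^N_t(x)|\le Ce .
\]
As $\Lambda^N$ is bounded, \eqref{close2} remains true with $\Lambda^N(t,x')\,\kappa_\tau*\gamma^N_t(x)$ in place of its first term. Now $\Box v(t,x)$ is an average of this quantity over $|x'-x|\le\tau$, with respect to the probability measure proportional to $\kappa_\tau(x-x')\gamma^N_t(dx')$. If that measure has no mass, both $\Box v(t,x)$ and the quantity vanish. In all cases,
\[
\|\Box v-H(\cdot,J(K_\eps*v))\|_\infty\le Ce .
\]

Thus, for every outcome in $\Omega_N$, $v$ is an $(\eps,Ce)$-solution, and $\|v(0,\cdot)-u_0\|_\infty\le C\tau$. Proposition \ref{P:stab} applies to any sequence of such outcomes, so the convergence it provides is uniform over $\Omega_N$. By \eqref{close} and \eqref{heat},
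\[
\|u^{\eps,N}-v\|_\infty\le Ce,\qquad\|\nabla u^{\eps,N}-\nabla v\|_\infty\le C(e+\sqrt\eps).
\]
This proves the locally uniform convergence. It also proves item 2, since $\tau/\eps=\eps^{4/d}$.

Finally, $u^{\eps,N}(t,\cdot)$ and $u(t,\cdot)$ have mass at most $e^{MT}$. Their expected masses outside $B_R$ are at most $e^{MT}\P(|Y_t|\ge R-1)$. The convergence in $L^1$ follows.
\end{proof}

\subsection{Bellman and Isaacs equations}

\begin{corro}
Let Assumption \ref{A3} hold, let $K$ be given by \eqref{K} with $n\ge n_0(d,A,\kappa)$, and let $\eps\to0$ satisfy \eqref{scal}. With the notations of Proposition \ref{P:Isaacs}, let $u^{\eps,N}_M$ be the particle approximation \eqref{PS} associated with $\Lambda_M$. There is a sequence $M_N\to\infty$ such that
\[
u^{\eps,N}_{M_N}/\Theta-c\longrightarrow w\qquad\text{locally uniformly, in probability},
\]
where $w$ is the bounded viscosity solution of \eqref{F}. If $w\in C_b^{2+\beta}(\D)$, a fixed large $M$ suffices, and on each compact set the error is $O(\eps^{\beta/2}+\eps^{4/d}+e_N)$ with probability tending to one.
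\end{corro}
\begin{proof}
The threshold $n_0$ does not depend on $M$, so Theorem \ref{T:part} applies to every $\Lambda_M$ with the same kernel. The first claim follows from item 2 of Proposition \ref{P:Isaacs} and a diagonal argument. The second follows from item 3 of that proposition and item 2 of Theorem \ref{T:part}.
\end{proof}

For Bellman equations with regular data, the regularity needed for the rate is supplied by the Evans-Krylov theory, see \cite{Kry}.

\section{Appendix}

\subsection{Classical facts on uniformly parabolic equations}\label{S:class}

\begin{proof}[Proof of Proposition \ref{P:comp}]
1. By Assumption \ref{A1}, $h=v-v'$ satisfies $\partial_th\le\tr(a\nabla^2h)+b\cdot\nabla h+ch$ a.e., with measurable coefficients such that $I\le a\le(1+A)I$ and $|b|,|c|\le L_H$. On bounded cylinders, such operators satisfy the weak maximum principle for continuous functions that are locally in $W^{1,2}_{d+1}$, by the Aleksandrov-Krylov estimate \cite{Kry}. We apply it to $h-\zeta e^{\lambda t}\langle x\rangle$ with $\lambda$ large, and let $\zeta\to0$.

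2. A viscosity solution satisfies $|\Box u|\le M\|u\|_\infty$ in the viscosity sense, hence in the sense of distributions. By \eqref{heat} it belongs to $\W$. A function of $\W$ solves a continuous uniformly parabolic equation, Lipschitz in $(y,p)$, in the viscosity sense if and only if it solves it a.e.; see \cite{CKS}.
\end{proof}

We use three standard properties of the class $\shp$, for which we refer to \cite{KS,Wang,IS}.
\begin{itemize}
\item {\it Krylov-Safonov estimate.} There is $\alpha=\alpha(d,A)>0$ such that, for $r<3/4$, every $v\in\shp(a,b)$ has parabolic $\alpha$-H\"older seminorm on $Q_r$ at most $C(r,d,A)(\osc_{Q_{3/4}}v+|a|+|b|)$.
\item {\it Strong maximum principle}, a consequence of the weak Harnack inequality. If $v\in\shp(0,b)$ and $v\ge0=v(0)$, then $v\equiv0$ on $Q_{3/4}$.
\item {\it Stability.} A bounded, locally uniform limit of functions in $\shp(a_j,b_j)$ belongs to $\shp(\lim a_j,\lim b_j)$.
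\end{itemize}

\begin{lem}\label{L:Pucci}
There are $\rho=2^{-m}\le1/4$ and $L\ge1$, depending only on $d$ and $A$, for which \eqref{local} holds.
\end{lem}
\begin{proof}
By the H\"older estimate, the first inequality holds for a small $\rho$ and every $L\ge1$. Fix this $\rho$, and suppose that the second inequality fails for $L=j$, $f=f_j$ and $v=v_j$, for every $j$. Normalize so that $\sup v_j+jf_j=1$. Then $f_j\to0$, and a subsequence converges locally uniformly to some $v\in\shp(0,0)$. It satisfies $v\ge0=v(0)$ and $\sup_{Q_\rho}v\ge\rho^3/2$, which contradicts the strong maximum principle.
\end{proof}

\subsection{A periodic function with indefinite Hessian differences}

\begin{lem}\label{L:saddle}
There are $\Psi\in C^\infty(\T)$, a ball $U$ and $c>0$ such that $|\nabla\Psi|\ge2c$ on $U$, and \eqref{saddle} holds for every field $X$ close enough to $\nabla^2\Psi$ in $C^1$.
\end{lem}
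\begin{proof}
Put $s_i=1-\cos x_i\in[0,2]$ and
\[
\Psi_0=s_2-s_1+\tfrac1{20}\big[s_1(s_2^2+s_3)-s_2(s_1^2+s_3)\big].
\]
We have $\partial_{11}s_1=1-s_1$ and $\partial_{11}(s_1^2)=2s_1(3-2s_1)\le6s_1$. Hence
\[
\partial_{11}\Psi_0\ge-1+\tfrac1{10}s_1+\tfrac1{20}(s_2^2+s_3).
\]
Exchanging $x_1$ and $x_2$ changes the sign of $\Psi_0$. Therefore
\begin{equation}\label{strict}
\partial_{11}\Psi_0(x)>\partial_{11}\Psi_0(0)=-1,\qquad\partial_{22}\Psi_0(x)<\partial_{22}\Psi_0(0)=1,\qquad x\in\T\setminus\{0\}.
\end{equation}
Let $\Psi=\Psi_0+\eta\chi(x)(x_1x_2x_3+x_3)$, where $\chi$ is a smooth cutoff equal to $1$ near $0$. The perturbation does not affect $\partial_{11}$ and $\partial_{22}$ near $0$, so $\Psi$ satisfies \eqref{strict} for small $\eta>0$.

Since $\Psi_0$ is even, $\nabla\Psi(0)\ne0$. For the same reason, for every unit vector $\nu$, the matrix $\partial_\nu\nabla^2\Psi(0)=\eta\,\partial_\nu\nabla^2(x_1x_2x_3)$ is nonzero and has trace zero. So $\iota$ is bounded below on these matrices by a positive constant. The function $\iota$ is Lipschitz and positively homogeneous. Integrating the derivative of $X$ along a segment thus gives the second inequality of \eqref{saddle} for $x,x'$ in a small ball $B_r$.

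By \eqref{strict} and compactness, $\iota(\nabla^2\Psi(0)-\nabla^2\Psi(x'))$ is bounded below by a positive constant for $x'\notin B_r$. Also $\iota(\nabla^2\Psi(0))\ge1$. These two lower bounds are stable under small uniform perturbations. It remains to take for $U$ a sufficiently small ball centered at $0$.
\end{proof}

\subsection{Proof of Lemma \ref{L:noise}}\label{S:noise}

By \eqref{scal}, $N\tau^d/\log N\to\infty$. In particular $\tau^{-d}\le N$ for large $N$. Let $E_N$ be the event that all the paths $\xi^i$ stay in $B_{N^2}$ and have $\frac13$-H\"older seminorm at most $N$. By Assumption \ref{A2} and Markov's inequality, $\P(E_N)\to1$. Let $\mathcal G$ be a grid of mesh $N^{-k}$ in $[0,T]\times B_{N^3}$, where $k$ is a large fixed integer. Its cardinality is polynomial in $N$.

\medskip\noindent{\bf Item 1.}
The variable $N\mu^N_t(B_{2\tau}(x))$ is binomial, with mean at most $C_0N\tau^d$. By Chernoff's bound it exceeds $(2C_0+1)N\tau^d$ with probability at most $e^{-N\tau^d}$. We take a union bound over $\mathcal G$. On $E_N$, the bound at the grid points implies item 1 on all of $\D$. Let $E_N'$ be the part of $E_N$ on which item 1 holds.

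\medskip\noindent{\bf Item 2.}
Let $\psi\in C_0^\infty(B_1)$, $h\in\{\tau,\eps\}$ and $r=\sqrt{s+h^2}$. We have
\begin{equation}\label{ker}
|\nabla^j(G_s*\psi_h)(x)|\le Cr^{-d-j}(1+|x|/r)^{-d-1}.
\end{equation}
Since $r\ge\tau$, item 1 implies, on $E_N'$,
\begin{equation}\label{dens}
\int r^{-d}(1+|x-x'|/r)^{-d-1}\mu^N_t(dx')\le C .
\end{equation}
As $|\Lambda^N|\gamma^N\le Me^{MT}\mu^N$, we obtain
\[
\|\nabla^jK_\eps*\bar v\|_\infty\le\|\nabla^jK_\eps*u_0\|_\infty+C\int_0^T(s+\eps^2)^{-j/2}ds .
\]
Item 2 follows, because $u_0\in W^{2,\infty}$.

\medskip\noindent{\bf Item 3.}
Since $\nabla^jK_\eps=\eps^{-j}(\nabla^jK)_\eps$, it suffices to show that, for $\psi$ and $h$ as above,
\begin{equation}\label{Z}
\|\psi_h*Z\|_\infty\le C\lambda_N,\qquad\lambda_N:=\sqrt{\log N/(Nh^d)},
\end{equation}
with probability tending to one. Fix $(t,x)$. It\^o's formula, applied to $s\mapsto V^i_s(G_{t-s}*\psi_h)(x-\xi^i_s)$, gives
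\[
\psi_h*Z_t(x)=G_t*\psi_h*(\mu^N_0-u_0)(x)-\frac{\sqrt2}N\sum_i\int_0^tV^i_s\,\nabla(G_{t-s}*\psi_h)(x-\xi^i_s)\cdot dW^i_s ,
\]
where $W^i$ is the Brownian motion driving $\xi^i$. The first term is an average of i.i.d.\ centered variables, whose size and variance are at most $Ch^{-d}$. On $E_N'$, by \eqref{ker} and \eqref{dens}, the bracket of the second term is at most
\[
\frac CN\int_0^t(s+h^2)^{-d/2-1}ds\le\frac C{Nh^d}.
\]
We apply Bernstein's inequality to the first term and the exponential inequality for continuous martingales to the second. For every $q$ there is thus $C$ such that
\[
\P\big(E_N'\cap\{|\psi_h*Z_t(x)|>C\lambda_N\}\big)\le N^{-q}.
\]
A union bound gives \eqref{Z} on $\mathcal G$.

On $E_N$, the definitions of $\gamma^N$ and $\bar v$ show that $\psi_h*Z$ is $\frac13$-H\"older in $(t,x)$, with a constant bounded by a fixed power of $N$. If $k$ is large enough, \eqref{Z} therefore extends to $[0,T]\times B_{N^3}$. Finally, for $|x|\ge N^3$ we have $\psi_h*\gamma^N_t(x)=0$ on $E_N$, and \eqref{ker} gives
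\[
|\psi_h*\bar v_t(x)|\le Ch^{-d}\,\P(|Y_t|\ge N^2)+CN^{-3}\le C/N\le C\lambda_N .
\]
This completes the proof. \qed

\end{document}
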